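\documentclass[a4paper,leqno,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{theorem*}{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\rad}{{\mathrm{rad}}}

\begin{document}

\title[Optimal bounds for the Morse index]{Optimal lower bounds for the Morse index of radial solutions to H\'enon type problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study radial solutions with $m$ nodal zones of $-\Delta u=|x|^\alpha f(u)$ in the unit ball of $\R^N$, $N\ge2$, with Dirichlet boundary conditions. Amadori and Gladiali bounded their Morse index from below by a linear function of $m$. We show that for superlinear subcritical $f$ the index is at least $c(2+\alpha)^{N-1}m^N$, and that this order is optimal. For $f(u)=|u|^{p-1}u$ and large $m$ we compute the exact minimum of the index over the whole range of $p$. It is attained near the critical exponent if $N\ge3$. If $N=2$ it is attained near $p=1$, and is given by zeros of Bessel functions.
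\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the Morse index of radial solutions to
\begin{equation}\label{P}
\begin{cases}-\Delta u=|x|^\alpha f(u)&\text{in }B,\\ u=0&\text{on }\partial B,\end{cases}
\end{equation}
where $B$ is the unit ball of $\R^N$, $N\ge2$ and $\alpha\ge0$. The Morse index $m(u)$ is the number of negative Dirichlet eigenvalues of $-\Delta-|x|^\alpha f'(u)$, counted with multiplicity, and $m_\rad(u)$ counts the radial ones. As in \cite{AG2}, we work with weak solutions under the hypotheses
\begin{enumerate}[\bf H.1]
\item $f\in W^{1,1}_{\rm loc}(\R)$,
\item $f'(u)\in L^\infty(B)$,
\item $f'(s)>f(s)/s$ for $s\ne0$.
\end{enumerate}
We write $N_j$ for the dimension of the space of spherical harmonics of degree $j$, and $[\,\cdot\,]$, $\lceil\,\cdot\,\rceil$ for the integer part and the ceiling.

The first lower bounds for nodal radial solutions were obtained for $\alpha=0$ in \cite{AP,BD,DIP}, and for $\alpha>0$, $N=2$ in \cite{dSP}. Amadori and Gladiali extended them to all $N$ and $\alpha$.

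\begin{theorem*}[1.1 in \cite{AG2}]
Under H.1--H.3, a radial solution to \eqref{P} with $m$ nodal zones satisfies
\begin{equation}\label{old}
m(u)\ge m+(m-1)\sum_{j=1}^{[1+\alpha/2]}N_j .
\end{equation}
\end{theorem*}

Later work has dealt mainly with the H\'enon problem
\begin{equation}\label{H}
\begin{cases}-\Delta u=|x|^\alpha|u|^{p-1}u&\text{in }B,\\ u=0&\text{on }\partial B,\end{cases}
\qquad 1<p<p_\alpha:=\frac{N+2+2\alpha}{N-2},
\end{equation}
where $p_\alpha=\infty$ if $N=2$. Up to the sign, \eqref{H} has exactly one radial solution $u_p$ with $m$ nodal zones. For fixed $m$, its index has been studied at the two ends of the range of $p$: near $p=1$ in \cite{A}, near $p_\alpha$ for $N\ge3$ in \cite{DIP,AG3}, and for large $p$ in the plane in \cite{ADI}, where the value $4m^2-m-2$ is found for $\alpha=0$. Da Silva and dos Santos \cite{SS1,SS2} improved the dependence of \eqref{old} on $\alpha$, in terms of spectral data of the planar Lane--Emden solution which are not explicitly known. Du \cite{Du} gave explicit estimates for $m=1$. To our knowledge, for a fixed exponent $p$ no bound growing faster than linearly in $m$ was available.

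We first show that the linear growth in \eqref{old} is far from the truth for subcritical nonlinearities. Letting $F(s)=\int_0^sf$, we assume
\begin{enumerate}[\bf H.4]
\item $0<sf(s)\le qF(s)$ for $s\ne0$, where $q>2$ is such that
\[\theta:=\frac{2(N+\alpha)-q(N-2)}{q(2+\alpha)}>0 .\]
\end{enumerate}
The last condition means $q<p_\alpha+1$. Note that $\theta<1$ and that $\theta$ is nondecreasing in $\alpha$.

\begin{theorem}\label{T1}
For every $N\ge2$ and $\theta_0>0$ there is $c>0$ with the following property. If $\alpha\geq 0$ and H.1--H.4 hold with $\theta\ge\theta_0$, then a radial solution to \eqref{P} with $m\ge2$ nodal zones satisfies
\[ m(u)\ge c\,(2+\alpha)^{N-1}m^N .\]
\end{theorem}

Both exponents are optimal, and for $N\ge3$ the hypothesis H.4 cannot be dropped; see Remark \ref{sharp}.

For the H\'enon problem it is natural to ask for the best bound valid for all $p$. Let $j_{\beta,i}$ be the $i$-th positive zero of the Bessel function $\mathcal J_\beta$. Since $j_{\beta,i}$ increases with $\beta$ and $j_{1,i}<j_{0,i+1}$, the equations
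\[ j_{\beta_i,i}=j_{0,m},\qquad i=1,\dots,m-1, \]
define numbers $\beta_i>1$. We set
\begin{equation}\label{I}
\mathcal I(m)=\begin{cases}
\displaystyle m+2\sum_{i=1}^{m-1}\Big[\frac{2+\alpha}{2}\,\beta_i\Big]&\text{if }N=2,\\[4mm]
\displaystyle m+(m-1)\sum_{j=1}^{[1+\alpha/2]}N_j+\sum_{j=1}^{\lceil\alpha/2\rceil}N_j&\text{if }N\ge3.
\end{cases}
\end{equation}

\begin{theorem}\label{T2}
There is $m_0$, depending on $N$ and $\alpha$ if $N\ge3$ and absolute if $N=2$, such that for all $m\ge m_0$
\[\min_{1<p<p_\alpha}m(u_p)=\mathcal I(m).\]
The minimum is attained for $p$ close to $p_\alpha$ if $N\ge3$, and for $p$ close to $1$ if $N=2$. In the plane $\mathcal I(m)=\frac{2+\alpha}2\big(\frac{\pi^2}4m^2+O(m)\big)$, uniformly in $\alpha$.
\end{theorem}

That the index equals $\mathcal I(m)$ near the relevant endpoint is proved in \cite{DIP,AG3} for $N\ge3$. For $N=2$ it is proved in \cite{A}, except when some $\frac{2+\alpha}2\beta_i$ is an integer. The new point is that no other exponent gives a smaller index. The proof uses the following explicit estimates.

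\begin{theorem}\label{T3}
Let $\alpha\ge0$ and $1<p<p_\alpha$.
\begin{enumerate}[\rm(i)]
\item For $N\ge2$ and $m\ge1$,
\[ m(u_p)\ge m+(m-1)\sum_{j=1}^{[1+\alpha/2]}N_j+\sum_{j=1}^{[J_*]}N_j,\qquad J_*=\frac{(N+\alpha)(p-1)}{2(p+1)} .\]
\item For $N=2$ and $m\ge4$,
\[ m(u_p)\ge\frac{2+\alpha}2K_p\,(m-1)(m-2)-m,\qquad K_p=\frac{4\pi p}{(p-1)(p+3)}\cot\frac\pi{p+1}.\]
The constant $K_p$ increases from $\pi^2/4$ to $4$ as $p$ goes from $1$ to $\infty$.
\item For $N=2$, $m(u_p)\ge\mathcal I(m)$ whenever $m\,\frac{p-1}{p+1}\ge12$.
\end{enumerate}
\end{theorem}

Part (i) extends to every nodal zone the test function used for positive solutions in \cite[Lemma 3.1]{Du}. Part (ii) improves \eqref{old} for every $m\ge4$, $p$ and $\alpha$. The two limits of $K_p$ agree with the leading coefficients in Theorem \ref{T2} and in \cite{ADI}.

When $N\ge3$ some restriction on $m$ is needed in Theorem \ref{T2}: for $\alpha>0$ the positive solution has index $1<\mathcal I(1)$ near $p=1$, see \cite{A}. In the plane we expect the theorem to hold for all $m$, but we do not prove this, and we do not compute $m_0$. By Theorem \ref{T3}(iii), the cases left open are those with $2\le m<m_0$ and $\frac{p-1}{p+1}<\frac{12}m$.

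\section{Preliminaries}

Here we recall the reduction to a one dimensional eigenvalue problem and two spectral inequalities. We set
\[\lambda=\frac{2+\alpha}2,\qquad M=\frac{2(N+\alpha)}{2+\alpha}\in[2,N],\qquad\mu=\frac{M-2}2,\qquad g=\lambda^{-2}f ,\]
so that $\theta=M/q-\mu$. If $u$ is a radial solution to \eqref{P} and H.1, H.2 hold, then $w(t)=u(r)$, $t=r^\lambda$, is a classical solution to
\begin{equation}\label{ode}
-(t^{M-1}w')'=t^{M-1}g(w),\qquad w'(0)=0=w(1),
\end{equation}
see \cite[Corollary 4.8]{AG1}. The singular eigenvalues $\widehat\nu_i$ of \cite{AG1,AG2} are those of $-(t^{M-1}\phi')'-t^{M-1}g'(w)\phi=\widehat\nu\,t^{M-3}\phi$. With $s=\log t$ and $\psi=t^\mu\phi$, this problem becomes
\begin{equation}\label{schr}
-\ddot\psi-V\psi=-\kappa^2\psi,\qquad\psi\in H^1_0(-\infty,0),\qquad V=e^{2s}g'(w),
\end{equation}
where $\kappa^2=\mu^2-\widehat\nu$ and a dot stands for $d/ds$. We denote by $\kappa_1>\kappa_2>\dots$ the values $\kappa>\mu$ for which \eqref{schr} has a nontrivial solution. In this notation \cite[Proposition 1.4]{AG1} and \cite[Proposition 3.3, Theorem 1.3]{AG2} give the following.

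\begin{proposition}\label{known}
Under H.1 and H.2 there are exactly $m_\rad(u)$ numbers $\kappa_i$, and
\begin{equation}\label{formula}
m(u)=\sum_{i=1}^{m_\rad(u)}\ \sum_{0\le j<J_i}N_j,\qquad J_i=\lambda(\kappa_i-\mu).
\end{equation}
If $u$ has $m$ nodal zones, then $J_i>\lambda$ for $i\le m-1$. For problem \eqref{H}, $m_\rad(u_p)=m$.
\end{proposition}

By the min-max principle, $\kappa_i\ge\kappa>\mu$ as soon as there are $i$ nonzero functions with essentially disjoint supports satisfying $\int(\dot\psi^2-V\psi^2)\le-\kappa^2\int\psi^2$. The same holds with strict inequalities.

In the plane we shall also use two published results. The first is due to Glaser, Grosse and Martin \cite{GGM} and to Schmincke \cite{S}. If $\widetilde V\ge0$ is continuous and exponentially decaying on $\R$, then the negative eigenvalues $E_k$ of $-d^2/ds^2-\widetilde V$ in $L^2(\R)$ satisfy
\begin{equation}\label{trace}
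\sum_k|E_k|^{1/2}\ge\frac14\int_\R\widetilde V .
\end{equation}
The second is P\'olya's inequality for the disk \cite{FLPS}: the unit disk has at most $R^2/4$ Dirichlet eigenvalues not exceeding $R^2$. For $R=j_{0,m}<\pi m$ it reads $m+2\sum_i[\beta_i]\le R^2/4$. Hence, for $N=2$,
\begin{equation}\label{polya}
\mathcal I(m)\le\lambda\Big(m+2\sum_{i=1}^{m-1}\beta_i\Big)\le\lambda\Big(\frac{\pi^2}4m^2+2m\Big).
\end{equation}

\section{Morse index of radial solutions}

In this section H.1--H.4 are in force, and $c,C,k_0$ are positive constants depending only on $N$ and $\theta_0$. Observe that $q\le N/\theta_0$. Let $G(\xi)=\int_0^\xi g$. On each half line, $G(\xi)/\xi^2$ is nondecreasing in $|\xi|$ by H.3, and $G(\xi)/|\xi|^q$ is nonincreasing in $|\xi|$ by H.4.

The energy $\frac12w'^2+G(w)$ is nonincreasing, and the Pohozaev function
\[P(t)=t^M\big(\tfrac12w'^2+G(w)\big)+\mu t^{M-1}ww'\]
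satisfies $P(0)=0$ and
\begin{equation}\label{poho}
P'=t^{M-1}\big(MG(w)-\mu wg(w)\big)\ge q\theta\,t^{M-1}G(w).
\end{equation}
It follows that $w(0)\ne0$ and that the zeros $t_1<\dots<t_m=1$ of $w$ are simple. Put $t_0=0$. By \eqref{ode}, $w$ has exactly one critical point $\bar t_k$ in $[t_{k-1},t_k]$, and $\bar t_1=0$. We write $w_k=w(\bar t_k)$.

The first step is to show that the $k$-th nodal zone has length $O(1/k)$ in the variable $s$.

\begin{lemma}\label{length}
We have $\log(t_k/t_{k-1})\le C/k$ for $k_0\le k\le m$.
\end{lemma}

\begin{proof}
Let $\Omega_k=\bar t_k\sqrt{2G(w_k)}/|w_k|$. Since $P(\bar t_k)=\bar t_k^MG(w_k)$,
\begin{equation}\label{Omega}
\Omega_k^2=2\,P(\bar t_k)^{1-2/q}\ \bar t_k^{\,2\theta}\ \big(G(w_k)/|w_k|^q\big)^{2/q}.
\end{equation}
The values $w_k$ and $w_{k+2}$ have the same sign, and $|w_{k+2}|\le|w_k|$ by the decay of the energy. So none of the factors in \eqref{Omega} decreases when $k$ is replaced by $k+2$.

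Let $t_k^*\in(\bar t_k,t_k)$ be the point where $w=w_k/2$. As $w'^2\le2G(w_k)$ after $\bar t_k$,
\begin{equation}\label{star}
t_k^*\sqrt{2G(w_k)}/|w_k|\ge\Omega_k+\tfrac12 .
\end{equation}
On $(\bar t_k,t_k^*)$ we have $G(w)\ge2^{-q}G(w_k)$, so \eqref{poho} gives
\[P(\bar t_{k+2})\ge P(t_k^*)\ge c\,(t_k^*)^MG(w_k).\]
Inserting this and $\bar t_{k+2}\ge t_k^*$ in \eqref{Omega}, and using \eqref{star}, we get $\Omega_{k+2}\ge c$ for every $k\ge1$. For $k\ge3$ the same two formulas then yield
\[\Omega_{k+2}\ge\Omega_k\Big(\frac{t_k^*}{\bar t_k}\Big)^\theta\ge\Omega_k\Big(1+\frac1{2\Omega_k}\Big)^\theta\ge\Omega_k+c .\]
Therefore $\Omega_k\ge ck$ for $k\ge3$.

In the $k$-th zone, $G(w_k)-G(w)\ge G(w_k)(1-w^2/w_k^2)$. The left hand side is at most $\frac12w'^2$ on $(t_{k-1},\bar t_k)$, by the decay of the energy. It is at most $\frac12(t/\bar t_k)^{2M-2}w'^2$ on $(\bar t_k,t_k)$, because there
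\[\big(\tfrac12t^{2M-2}w'^2\big)'=-t^{2M-2}(G(w))'\ge-\bar t_k^{\,2M-2}(G(w))'.\]
Separating variables we obtain
\[1-\frac{t_{k-1}}{\bar t_k}\le\frac\pi{2\Omega_k},\qquad\int_1^{t_k/\bar t_k}\xi^{1-M}d\xi\le\frac\pi{2\Omega_k},\]
and the claim follows since $M\le N$.
\end{proof}

Next, two adjacent short zones produce a large negative eigenvalue.

\begin{proposition}\label{pairs}
After enlarging $k_0$, we have $J_i\ge c\lambda\,(m-2i+1)$ whenever $i\ge1$ and $m-2i+1\ge k_0$.
\end{proposition}

\begin{proof}
The function $v=e^{\mu s}w$ solves $-\ddot v+\mu^2v=Wv$, where $W=e^{2s}g(w)/w$ satisfies $0\le W\le V$ a.e. Let $(s_1,s_2)$ and $(s_2,s_3)$ be adjacent nodal intervals of $v$ of length at most $L$. Let $v_1,v_2$ be the restrictions of $|v|$ to them, normalized to have maximum $1$, attained at $\sigma_1$ and $\sigma_2$ respectively. Define $\psi=v_1$ on $(s_1,\sigma_1)$, $\psi=1$ on $[\sigma_1,\sigma_2]$, $\psi=v_2$ on $(\sigma_2,s_3)$, and $\psi=0$ elsewhere. Testing the equation on either side of $\sigma_1$ gives
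\[\int_{s_1}^{\sigma_1}(\dot v_1^2-Wv_1^2)\le0,\qquad\int_{\sigma_1}^{s_2}W\ge\int_{\sigma_1}^{s_2}Wv_1^2\ge\int_{\sigma_1}^{s_2}\dot v_1^2\ge\frac1L,\]
and similarly for $v_2$. Hence
\[\int(\dot\psi^2-V\psi^2)\le-\frac2L\le-\frac1{L^2}\int\psi^2 .\]
We apply this to the $i$ outermost disjoint pairs of zones. By Lemma \ref{length} we may take $L=C/(m-2i+1)$, and $1/L>2\mu$ if $k_0$ is large. Thus $\kappa_i\ge1/L$ and $J_i\ge\lambda/(2L)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Since $\sum_{j\le n}N_j\ge\binom{n+N-1}{N-1}$, we have $\sum_{0\le j<J}N_j\ge J^{N-1}/(N-1)!$ for $J>0$. If $m\ge4k_0$, Proposition \ref{pairs} gives $J_i\ge c\lambda m$ for $i\le m/4$, and \eqref{formula} concludes. If $2\le m<4k_0$, it suffices to use $J_1>\lambda$.
\end{proof}

\begin{remark}\label{sharp}\upshape
For problem \eqref{H} we have $\kappa_1^2\le\max V\le p\lambda^{-2}\|u_p\|_\infty^{p-1}$, which tends to $j_{\mu,m}^2\le Cm^2$ as $p\to1$ by \cite[Theorem 1.1]{A}. So \eqref{formula} gives $m(u_p)\le C\lambda^{N-1}m^N$ near $p=1$, where $\theta$ can be taken close to $1$. This shows that the order in Theorem \ref{T1} is optimal. On the other hand, for $N\ge3$ and $p$ close to $p_\alpha$ the index is linear in $m$ by \cite{DIP,AG3}. So the theorem fails under H.1--H.3 alone.
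\end{remark}

\section{Power type nonlinearity: explicit bounds}

From now on $f(u)=|u|^{p-1}u$, and we write $\e=p-1$ and $q=p+1$.

\begin{proof}[Proof of Theorem \ref{T3}(i)]
In the variable $s$ we have $\ddot w+2\mu\dot w+Ww=0$, with $W=\lambda^{-2}e^{2s}|w|^\e$ and $V=pW$. The function $\Pi=\frac q2\dot w^2+Ww^2+Mw\dot w$ is positive, since it vanishes at $-\infty$ and
\[\frac d{ds}\big(e^{2\mu s}\Pi\big)=(M-\mu q)\,e^{2\mu s}\dot w^2,\qquad M-\mu q>0 .\]
Following \cite{Du}, let $\gamma=M\e/(2q)$ and $\psi=e^{(\mu+\gamma)s}|w|^{q/2}$. In each nodal zone
\[\ddot\psi+V\psi=\Big((\mu+\gamma)^2+\frac{\e\,\Pi}{2w^2}\Big)\psi .\]
We multiply by $\psi$ and integrate over the zone. There are no boundary terms, because $q>2$ and $\gamma>0$. The $m$ zones thus give $\kappa_m>\mu+\gamma$, that is $J_m>\lambda\gamma=J_*$. The claim follows from Proposition \ref{known}.
\end{proof}

For the rest of this section $N=2$, so that $\mu=0$ and
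\begin{equation}\label{plane}
m(u_p)=\sum_{i=1}^m\big(2\lceil\lambda\kappa_i\rceil-1\big).
\end{equation}
We put the equation in Liouville normal form. Let
\[b=\frac4{p+3},\qquad R=j_{0,m},\qquad\tau=Re^{bs}\in(0,R).\]
A suitable constant multiple $y(\tau)$ of $\sqrt\tau\,w$ satisfies
\begin{equation}\label{normal}
y''+\frac y{4\tau^2}+|y|^\e y=0,\qquad V=b^2\tau^2U,\qquad U:=p|y|^\e .
\end{equation}
We choose the sign so that $y/\sqrt\tau$ has a positive limit at $0$. Moreover $\tau(y/\sqrt\tau)'=O(\tau^{2/b})$ there.

Two constants describe the autonomous equation $y''+|y|^\e y=0$:
\[T_1=\sqrt{2q}\int_0^1\frac{d\xi}{\sqrt{1-\xi^q}},\qquad T_2=\sqrt{2q}\int_0^1\frac{p\,\xi^{p-1}d\xi}{\sqrt{1-\xi^q}}=\sqrt{2q}\int_0^1\frac{d\xi}{\sqrt{1-\xi^{q/p}}} .\]
From $0\le\xi^q\le\xi^2$ and $1-\xi^{q/p}\le\frac qp(1-\xi)$ we get
\begin{equation}\label{Tbounds}
\sqrt{2q}\le T_1\le\tfrac\pi2\sqrt{2q},\qquad T_2\ge2\sqrt{2p}.
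\end{equation}
In terms of the Beta function, the reflection formula gives
\[T_1T_2=\frac{2p}q\,\mathrm B\Big(\frac1q,\frac12\Big)\mathrm B\Big(\frac pq,\frac12\Big)=\frac{4\pi p}{p-1}\cot\frac\pi q,\qquad\text{that is}\quad bT_1T_2=4K_p .\]
With $d=\frac{p-1}{2(p+1)}\in(0,\frac12)$, the product expansions of the sine and the cosine yield
\begin{equation}\label{Kp}
K_p=\frac{\pi^2}4\,\frac{1-4d^2}{1-d}\,\frac{\tan\pi d}{\pi d}=\frac{\pi^2}4(1+d)\prod_{n\ge2}\frac{1-d^2/n^2}{1-d^2/(n-\frac12)^2}.
\end{equation}
So $K_p$ increases from $\pi^2/4$ to $4$, and $K_p\ge\frac{\pi^2}4(1+d)$.

\begin{lemma}\label{mass}
If $m\ge4$, then
\[\frac12\int_{-\infty}^0V\,ds-\sqrt{\max V}\ge K_p\,(m-1)(m-2).\]
\end{lemma}

\begin{proof}
Let $0=\tau_0<\dots<\tau_m=R$ be the zeros of $y$. On $(\tau_{k-1},\tau_k)$ the function $|y|$ is strictly concave. Let $A_k$ be its maximum, attained at $\sigma_k$, and let $\omega_k=A_k^{\e/2}$. For $\tau$ in this zone,
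\begin{equation}\label{speed}
y'(\tau)^2=2\int_{|y(\tau)|}^{A_k}\Big(\xi^p+\frac\xi{4\tau(\xi)^2}\Big)d\xi ,
\end{equation}
where $\tau(\xi)$ is the point between $\tau$ and $\sigma_k$ at which $|y|=\xi$. Computing $y'(\tau_k)^2$ from both sides we find
\[\frac2qA_k^q+\frac{A_k^2}{4\tau_k^2}\le y'(\tau_k)^2\le\frac2qA_{k+1}^q+\frac{A_{k+1}^2}{4\tau_k^2},\]
so $\omega_{k+1}\ge\omega_k$. Since $1-\xi^2\le1-\xi^q$ on $[0,1]$, \eqref{speed} also gives
\begin{equation}\label{speed2}
1\le\frac{y'^2}{\frac2q(A_k^q-|y|^q)}\le1+\frac q{8\omega_k^2\min\{\tau,\sigma_k\}^2}.
\end{equation}

We parametrize the $k$-th zone by $\vartheta\in(0,1)$, where
\[d\vartheta=\frac{\omega_k\,|dy|}{T_1\sqrt{\frac2q(A_k^q-|y|^q)}} .\]
Then $U=\omega_k^2\Phi(\vartheta)$, where $\Phi\geq0$ is symmetric about $\frac12$ and $\int_0^1\Phi=T_2/T_1$. For $k\ge2$ set
\[X=\frac{\omega_k\tau}{T_1},\qquad x_k=\frac{\omega_k\tau_{k-1}}{T_1},\qquad\eta_k=\Big(1+\frac1{16x_k^2}\Big)^{-1/2},\qquad S_k=\eta_k\Big(x_k+\frac{\eta_k}2\Big).\]
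By \eqref{speed2} and \eqref{Tbounds} we have $\eta_k\le dX/d\vartheta\le1$. Hence $x_{k+1}\ge x_k+\eta_k$, and the integral of $V\,ds$ over the $k$-th zone equals
\[b\int_{\tau_{k-1}}^{\tau_k}\tau U\,d\tau=bT_1^2\int_0^1X\,\Phi\,\frac{dX}{d\vartheta}\,d\vartheta\ge bT_1T_2\,S_k=4K_pS_k .\]
Moreover
\[\sqrt{\max V}\le b\sqrt p\,\omega_m\tau_m\le b\sqrt p\,T_1(x_m+1)\le\sqrt2K_p(x_m+1).\]
It is therefore enough to prove that
\begin{equation}\label{goal}
\sum_{k=2}^mS_k-\frac{x_m+1}{\sqrt2}\ge\frac{(m-1)(m-2)}2 .
\end{equation}

In the first zone $\big(\sqrt\tau\,y'-y/(2\sqrt\tau)\big)'=-\sqrt\tau\,y^p$. Integrating and using \eqref{speed2},
\[\frac{A_1}{2\sqrt{\sigma_1}}\le\sqrt{\sigma_1}\int_0^{A_1}\frac{\xi^p\,d\xi}{\sqrt{\frac2q(A_1^q-\xi^q)}}=\sqrt{\frac{2\sigma_1A_1^q}q},\]
that is $\omega_1\sigma_1\ge\sqrt{q/8}$. So the last member of \eqref{speed2} is at most $2$ on $(\sigma_1,\tau_1)$, and by \eqref{Tbounds}
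\[x_2\ge\frac{\omega_1\tau_1}{T_1}\ge\frac1{2\pi}+\frac1{2\sqrt2}>\frac12 .\]
It follows that $\eta_2>0.89$, $S_2>0.84$ and $x_3>1.39$. For $k\ge3$ we then have $\eta_k\ge1-1/(32x_k^2)>0.98$, whence
\[\sum_{k=3}^m\frac1{32x_k^2}\le\frac1{32}\Big(\frac1{1.39^2}+\frac1{0.98\cdot1.39}\Big)<0.04 .\]
Thus, for $k\ge3$,
\[x_k\ge k-1.65,\qquad S_k\ge x_k+\frac12-\frac1{32x_k}-\frac1{32x_k^2}\ge x_k+0.46 .\]
The left hand side of \eqref{goal} is therefore at least
\[0.84+\sum_{k=3}^{m-1}(k-1.19)+0.29\,(m-1.65)-0.25\ge\frac{(m-1)(m-2)}2+0.1\,m-0.32 ,\]
which proves \eqref{goal} for $m\ge4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(ii) and (iii)]
We apply \eqref{trace} to the even extension of $V$. Its negative eigenvalues are the Dirichlet ones $-\kappa_i^2$ on the half line, together with the Neumann ones $-\widetilde\kappa_i^2$. By interlacing there are at most $m+1$ of the latter, and $\widetilde\kappa_{i+1}\le\kappa_i$. Also $\widetilde\kappa_1\le\sqrt{\max V}$. So
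\[2\sum_{i=1}^m\kappa_i\ge\frac12\int_{-\infty}^0V-\sqrt{\max V},\]
and (ii) follows from Lemma \ref{mass} and \eqref{plane}.

Under the assumption of (iii) we have $dm\ge6$ and $m>12$, hence $d(m^2-3m)\ge\frac92m$. Then (ii) and \eqref{Kp} give
\[m(u_p)\ge\lambda\Big(\frac{\pi^2}4\Big(m^2+\frac32m\Big)-m\Big)\ge\lambda\Big(\frac{\pi^2}4m^2+2m\Big),\]
and we conclude by \eqref{polya}.
\end{proof}

\section{Power type nonlinearity: the optimal bound}

In the plane, Theorem \ref{T3}(iii) leaves only the exponents with $p-1=O(1/m)$. For these we compare the eigenvalues one by one with their limits as $p\to1$.

\begin{proposition}\label{near}
Let $N=2$. There is an absolute constant $m_0$ such that, if $m\ge m_0$ and $\e R\le48\pi$, then $\kappa_i>\beta_i$ for $i=1,\dots,m-1$.
\end{proposition}

Until the end of its proof we assume that $\e R\le48\pi$ and that $R=j_{0,m}$ is large. All constants are absolute, and $\asymp$ means equality up to such constants. We write $x=R-\tau$. We begin by expanding the potential $U$ of \eqref{normal}.

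\begin{lemma}\label{expansion}
We have $U=1+\e\Gamma$ with $\Gamma=\frac12+\log|2\sin x|+E$. On every interval $I=(\bar\tau,\bar\tau+1)\subset(0,R)$,
\[\int_I\Gamma^2\le C,\qquad\int_I|E|\le C(1+\bar\tau)^{-3/4}.\]
\end{lemma}

\begin{proof}
Write $y(\tau)=\gamma^{2/\e}z(\gamma\tau)$, choosing $\gamma>0$ so that $z/\sqrt\tau\to\sqrt{\pi/2}$ at $0$. Then $z$ solves the equation in \eqref{normal}, it extends to $(0,\infty)$, and its $m$-th zero is $\gamma R$.

Let $\sqrt{\pi\tau/2}\,(\mathcal J_0+i\mathcal Y_0)=\mathcal Me^{i\Theta}$. By \cite[\S10.18]{DLMF}, $\mathcal M$ is bounded, $\mathcal M^2\Theta'=1$, $\Theta(0^+)=-\frac\pi2$ and $\Theta(R)=(m-\frac12)\pi$. For $\tau\ge\frac12$,
\[\mathcal M=1+O(\tau^{-2}),\qquad\Theta=\tau-\tfrac\pi4+O(\tau^{-1}).\]
By variation of constants, $z=A\mathcal M\cos\vartheta$ with $\vartheta=\Theta+\delta$, $A(0)=1$, $\delta(0)=0$, and
\[(\log A)'=(|z|^\e-1)\mathcal M^2\sin\vartheta\cos\vartheta,\qquad\delta'=(|z|^\e-1)\mathcal M^2\cos^2\vartheta .\]

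Consider an initial subinterval of $(0,2R)$ on which $\frac12\le A\le2$. There $|A'|+|\delta'|\le C\e$, so $\vartheta'=(1+O(\e))\Theta'>0$. For $\tau\ge\frac12$ we get
\begin{align*}
(\log A)'&=\e\sin\vartheta\cos\vartheta\,\log|A\cos\vartheta|\,\vartheta'+O(\e\tau^{-2}+\e^2),\\
\delta'&=\e\cos^2\vartheta\,\log|A\cos\vartheta|\,\vartheta'+O(\e\tau^{-2}+\e^2).
\end{align*}
Up to $O(\e^2)$, the main term in the first line is the derivative of $\e\cos^2\vartheta\,(\frac14-\frac12\log|A\cos\vartheta|)$. Since $\e^2R\le C\e$, we obtain $\log A=O(\e)$. Therefore the subinterval can be taken to be all of $(0,2R)$. The second line then gives
\[\delta=\e c_0\tau+O(\e),\qquad c_0=\frac1\pi\int_0^\pi\cos^2\vartheta\,\log|\cos\vartheta|\,d\vartheta=\frac14-\frac12\log2 .\]

The $m$-th zero of $z$ is characterized by $\vartheta(\gamma R)=\Theta(R)$. This yields first $\gamma R=R+O(1)$, and then $\gamma=1-\e c_0+O(\e/R)$. Consequently
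\begin{equation}\label{phase}
\vartheta(\gamma\tau)=(m-\tfrac12)\pi-x+O(\tau^{-1})\qquad\text{for }1\le\tau\le R .
\end{equation}
Moreover $U=p\gamma^2|z(\gamma\tau)|^\e=e^{\e L}$, where
\[L(\tau)=\tfrac12+\log\big|2\mathcal M(\gamma\tau)\cos\vartheta(\gamma\tau)\big|+O(R^{-1}).\]
We have $\vartheta'\asymp1$ on $[\frac12,2R]$ and $\mathcal M\cos\vartheta\asymp\sqrt\tau$ on $(0,\frac12]$. So $L\le C$ and $\int_IL^2\le C$. Hence $|\Gamma|\le C|L|$ and $\Gamma=L+O(\e L^2)$. This proves the first estimate, and the second one for bounded $\bar\tau$.

For large $\bar\tau$ we compare $\log|\cos\vartheta(\gamma\tau)|$ with $\log|\sin x|$ by means of \eqref{phase}. On the part of $I$ where $|\sin x|\le C/\bar\tau$, each of them has absolute integral $O(\bar\tau^{-1}\log\bar\tau)$. On the rest of $I$ their difference is $O(1/(\bar\tau|\sin x|))$, whose integral has the same order. The second estimate follows.
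\end{proof}

\begin{proof}[Proof of Proposition \ref{near}]
Fix $i\le m-1$ and let $\beta=\beta_i>1$. For $0\le t\le\e$ put
\[a^2=\beta^2\Big(1+t\Big(\frac12+\frac\e{16}\Big)\Big)-\frac14>\frac34,\qquad n=1-\frac{a^2}{\tau^2},\qquad h=t\,\Gamma .\]
Let $\Lambda(t)$ be the $i$-th eigenvalue in $L^2(0,R)$ of the form
\[\mathfrak q_t(\phi)=\int_0^R\big(\phi'^2-(n+h)\phi^2\big)d\tau,\qquad\phi\in H^1_0(0,R).\]
It is simple, hence smooth in $t$. We have $\Lambda(0)=0$, with eigenfunction $\sqrt\tau\mathcal J_\beta(\tau)$. For $t=\e$ we have $a^2=\beta^2/b^2-\frac14$, and $\psi=\tau^{-1/2}\phi$ satisfies
\[\int_{-\infty}^0(\dot\psi^2+\beta^2\psi^2-V\psi^2)\,ds=b\,\mathfrak q_\e(\phi).\]
So it suffices to show that $\Lambda(\e)<0$. This follows once we prove that $\Lambda'(t)<0$ whenever $\Lambda(t)=0$.

Let then $\phi\in H^1_0(0,R)$ solve $\phi''+(n+h)\phi=0$, with $\int\phi^2=1$. Near $0$ we have $|\phi|+\tau|\phi'|=O(\tau^{1/2+\nu})$ with $\nu=(a^2+\frac14)^{1/2}>1$. Hence no boundary terms arise at $0$ below. We set
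\[\rho=\phi^2+\phi'^2,\qquad D=\int\phi'^2,\qquad P_j=\int\phi^2\cos2jx,\]
\[\mathcal R=\int(1+\tau)^{-3/4}\rho+\int\frac{\phi^2}{\tau^2} ,\]
and note that $\e+\int\phi^2/\tau\le C\mathcal R$.

\smallskip
\noindent\emph{Step 1: two identities.} On unit intervals $\sup_I\phi^2\le C\int_I\rho$. So Lemma \ref{expansion} gives $\int|E|\phi^2\le C\mathcal R$ and
\begin{equation}\label{local}
\int\omega h^2\phi^2\le C\e^2\int\omega\rho,\qquad\int\omega|h\phi|\sqrt\rho\le C\e\int\omega\rho
\end{equation}
for each of the weights $\omega=1$, $(1+\tau)^{-3/4}$, $(1+x)^2$. These bounds also hold on any initial interval of length at least $1$. Testing the equation with $\phi$ we find
\begin{equation}\label{energy}
D+a^2\int\frac{\phi^2}{\tau^2}=1+O(\e).
\end{equation}
Now $-\Lambda'(t)=\int\Gamma\phi^2-(\frac12+\frac\e{16})\beta^2\int\phi^2/\tau^2$, and $\log|2\sin x|=-\sum_{j\ge1}j^{-1}\cos2jx$. Therefore
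\begin{equation}\label{derivative}
-\Lambda'(t)=\frac D2-\sum_{j\ge1}\frac{P_j}j+O(\mathcal R).
\end{equation}
We shall also use the classical multiplier identity, valid for every smooth $\xi$:
\begin{multline}\label{mult}
\Big(\xi(\phi'^2+n\phi^2)-\xi'\phi\phi'+\tfrac12\xi''\phi^2\Big)'\\
=\big(\tfrac12\xi'''+2n\xi'+n'\xi\big)\phi^2+h\phi\,(\xi'\phi-2\xi\phi').
\end{multline}

\smallskip
\noindent\emph{Step 2: the oscillating terms.} In \eqref{mult} take
\[\xi=\chi\sin2jx,\qquad\chi=\frac1{4j(j^2-n)}=\frac{\tau^2}{4j\big((j^2-1)\tau^2+a^2\big)} .\]
Then $\xi(R)=0$, and $|\chi^{(l)}|\le C\chi\tau^{-l}$ for $l\le3$. With $\Xi=\chi\,(j^2+a^2/\tau^2)$ we get
\[\big|\tfrac12\xi'''+2n\xi'+n'\xi-\cos2jx\big|\le C\,\Xi/\tau,\qquad|\xi|+|\xi'|\le C\,\Xi .\]
Here $\Xi\le1/(3j)$ if $j\ge2$, and $\Xi=\frac14(1+\tau^2/a^2)$ if $j=1$. Integrating \eqref{mult} and using \eqref{local} gives
\[|P_j|\le C\mathcal R/j\quad(j\ge2),\qquad|P_1|\le C(\mathcal R+R/a^2).\]
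By \eqref{derivative},
\begin{equation}\label{nonres}
-\Lambda'(t)\ge\frac D2-C\Big(\mathcal R+\frac R{a^2}\Big).
\end{equation}

For small $a$ the term $P_1$ is not negligible, and we complete a square instead. Let $Z=\phi\sin x-\phi'\cos x$. Integration by parts gives
\[\int\phi\phi'\sin2x=P_1,\qquad\int\phi'^2\cos2x=\int(n+h-2)\phi^2\cos2x .\]
Together with \eqref{energy}, these yield $\int Z^2=D-2P_1+O\big(\e+a^2\int\phi^2/\tau^2\big)$. Hence
\begin{equation}\label{res}
-\Lambda'(t)\ge\frac12\int Z^2-C\Big(\mathcal R+a^2\int\frac{\phi^2}{\tau^2}\Big).
\end{equation}

\smallskip
\noindent\emph{Step 3: the case $a\ge R^{3/5}$.} By \eqref{energy} we have $\int\phi^2/\tau^2\le2a^{-2}$, so $a\le2R$, and H\"older's inequality gives $\int\tau^{-3/4}\phi^2\le Ca^{-3/4}$. Testing the equation with $(1+\tau)^{-3/4}\phi$ gives the same bound for $\int(1+\tau)^{-3/4}\phi'^2$. Thus
\begin{equation}\label{Rsmall}
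\mathcal R\le Ca^{-3/4}.
\end{equation}
To bound $D$ from below we take $\xi=x$ in \eqref{mult}, and obtain
\[S:=a^2\int\frac{x\phi^2}{\tau^3}=D-\frac12\int h\phi^2+\int xh\phi\phi' .\]
Let $\bar x=\int x\phi^2\le R$. By \eqref{local}, $\int x^2h^2\phi^2\le C\big((1+\bar x)/R+D\big)$. Therefore
\begin{equation}\label{virial}
S\le C\Big(D+\frac1R+\sqrt{D\bar x/R}\Big).
\end{equation}

Suppose first that $a\le R/4$. We have $a^2/\tau^2\le\frac14$ for $\tau\ge R/2$, and $x/\tau\ge1$ for $\tau\le R/2$. So \eqref{energy} gives $S\ge\frac34-D-C\e$, and \eqref{virial} yields $D\ge c$. The error in \eqref{nonres} is $O(R^{-1/5})$ by \eqref{Rsmall}. Hence $\Lambda'(t)<0$.

Suppose next that $a\ge R/4$. Then $S\ge\bar x/(16R)$, and \eqref{virial} yields $\bar x\le C(RD+1)$. Since $\phi(R)=0$, we have $\phi^2\le xD$. Chebyshev's inequality then gives
\[\frac12\le\int_{\{x\le2\bar x\}}\phi^2\le2\bar x^2D\le C(R^2D^3+D).\]
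So $D\ge cR^{-2/3}$, while the error in \eqref{nonres} is $O(R^{-3/4})$. Again $\Lambda'(t)<0$.

\smallskip
\noindent\emph{Step 4: the case $a\le R^{3/5}$.} Let $\rho_0=\phi'(R)^2>0$. On $[2a,R]$ we have $\frac34\le n\le1$ and $\int(n'+|h|)\le C$. Gronwall's lemma applied to $\phi'^2+n\phi^2$ gives $\rho\asymp\rho_0$ there.

On $(0,2a)$ we use \eqref{mult} with $\xi=\tau$, and we also test the equation with $\phi$. Since $2n+\tau n'=2$, we find
\begin{gather*}
\int_0^{2a}\phi^2\le Ca\rho_0+C\e a\int_0^{2a}\rho,\\
\int_0^{2a}\Big(\phi'^2+\frac{a^2}{\tau^2}\phi^2\Big)\le\int_0^{2a}\phi^2+C\rho_0+C\e\int_0^{2a}\rho .
\end{gather*}
As $\e a\le CR^{-2/5}$, it follows that $\int_0^{2a}(\rho+a^2\phi^2/\tau^2)\le Ca\rho_0$. The error in \eqref{res} is therefore at most
\[C(a+R^{1/4})\rho_0\le CR^{3/5}\rho_0 .\]
On the other hand $Z(R)^2=\rho_0$ and $Z'=(h-a^2/\tau^2)\phi\cos x$. So the oscillation of $Z$ on $[R-R^{3/4},R]$ is at most
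\[CR^{3/4}(R^{-1}+R^{-4/5})\sqrt{\rho_0}\le CR^{-1/20}\sqrt{\rho_0}.\]
Thus $\int Z^2\ge\frac12R^{3/4}\rho_0$ for large $R$, and \eqref{res} gives $\Lambda'(t)<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $N=2$, and let $m\ge\max\{m_0,24\}$ with $m_0$ as in Proposition \ref{near}. If $m\frac{p-1}{p+1}\ge12$, then $m(u_p)\ge\mathcal I(m)$ by Theorem \ref{T3}(iii). Otherwise $\e<48/m$, so $\e R<48\pi$. Then $\lceil\lambda\kappa_i\rceil\ge[\lambda\beta_i]+1$ for $i\le m-1$ by Proposition \ref{near}, and \eqref{plane} again gives $m(u_p)\ge\mathcal I(m)$.

Now fix $m$ and let $p\to1$. By Lemma \ref{expansion}, $V\to R^2e^{2s}$ in $L^1(-\infty,0)$. The negative Dirichlet eigenvalues for the limit potential are exactly $-\beta_1^2,\dots,-\beta_{m-1}^2$. So $\kappa_i\to\beta_i$ for $i\le m-1$, and $\kappa_m\to0$. Since $\kappa_i>\beta_i$, formula \eqref{plane} gives $m(u_p)=\mathcal I(m)$ for $p$ close to $1$. The asymptotics of $\mathcal I(m)$ follow from this, Theorem \ref{T3}(ii) and \eqref{polya}.

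Let $N\ge3$. As $p$ increases to $p_\alpha$, the number $J_*$ increases to $1+\frac\alpha2>\lceil\frac\alpha2\rceil$. So there is $\bar p\in(1,p_\alpha)$, independent of $m$, such that Theorem \ref{T3}(i) gives $m(u_p)\ge\mathcal I(m)$ for all $p\in[\bar p,p_\alpha)$. For $1<p\le\bar p$, hypothesis H.4 holds with the single exponent $q=\bar p+1$. Theorem \ref{T1} then gives $m(u_p)\ge c\,m^N$ with $c=c(N,\alpha)$. This exceeds $\mathcal I(m)$ for large $m$, because $\mathcal I(m)$ is linear in $m$. Finally, $m(u_p)=\mathcal I(m)$ for $p$ close to $p_\alpha$ by \cite{DIP,AG3}.
\end{proof}

\end{document}
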